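# The constrained Fokker–Planck equation from one convexity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle, Niethammer and Schlichting proved two theorems on the Fokker–Planck equation with a prescribed moving mean: the constrained minimizing movement scheme converges, and the solution relaxes at the logarithmic Sobolev rate. We derive both from one subgradient inequality for quantile functions. The proof needs no implicit function theorem, no compactness theorem for the approximations, no parabolic regularity, and no chain rule for the entropy along the flow. It works under weaker hypotheses and also gives convergence rates for the scheme.

## 1. Results

Let $\mathcal P_2$ be the set of probability densities on $\mathbb R$ with finite second moment $M_2$, and let $M_1$ denote the mean. As in the theorems of [ENS], we set the physical parameters to one. The problem is

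$$
\partial_t\rho=\partial_x\big(\partial_x\rho+(H'-\sigma(t))\rho\big),\qquad M_1(\rho(t))=\ell(t),\qquad \sigma=\int H'\rho\,dx+\dot\ell .
$$

A *weak solution* with initial value $\rho^0$ has $\rho(t)\in\mathcal P_2$ and $M_1(\rho(t))=\ell(t)$ for a.e. $t$, has $\sigma\in L^1_{\rm loc}[0,\infty)$, and satisfies

$$
\int\zeta(0,\cdot)\rho^0+\int_0^\infty\!\!\int\big(\zeta_t+\zeta_{xx}-(H'-\sigma)\zeta_x\big)\rho=0
\qquad\text{for all }\zeta\in C_c^\infty([0,\infty)\times\mathbb R).\tag{1}
$$

Up to an additive constant, the free energy is $\mathcal F(\mu)=\int\mu\log\mu+\int H\mu$. The scheme with step $h$ is

$$
\rho^k=\operatorname*{argmin}_{\mu\in\mathcal P_2,\ M_1(\mu)=\ell(kh)}\Big(\mathcal F(\mu)+\frac1{2h}W_2^2(\mu,\rho^{k-1})\Big),
\qquad \rho_h(t)=\rho^k\ \text{ on }[kh,(k+1)h).
$$

We use two hypotheses, with a constant $L>0$.

**(H1)** The potential $H\in C^2(\mathbb R)$ satisfies $H\ge0$, $H''\ge-L$ and $|H'(x)|\le L(1+x^2)$. The function $\ell$ is $L$-Lipschitz. The initial value satisfies $\rho^0\in\mathcal P_2$, $M_1(\rho^0)=\ell(0)$ and $\mathcal F(\rho^0)<\infty$.

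**(H2)** $\liminf_{|x|\to\infty}H''(x)>0$ and $\dot\ell\in L^1(0,\infty)$.

For initial data satisfying the constraint, Assumption 3.1 of [ENS] implies (H1), and their Assumption 4.1 implies both (H1) and (H2).

**Theorem 1.** *Assume (H1). For small $h$ the scheme has a unique solution. There is a $W_2$-continuous weak solution $\rho$, with $\rho(0)=\rho^0$ and $M_1(\rho(t))=\ell(t)$ for all $t$, such that for every $T$ and all small $h$,*

$$
\sup_{t\le T}W_2(\rho_h(t),\rho(t))\le C_Th^{1/2},\qquad
\|\rho_h-\rho\|_{L^1((0,T)\times\mathbb R)}\le C_Th^{1/4}.
$$

*Moreover, $M_2(\rho(t))$ and $\int H\rho(t)$ are bounded on $[0,T]$.*

Under (H2), let $\gamma_s$ be the probability density proportional to $e^{sx-H(x)}$, and define $\lambda(a)$ by $M_1(\gamma_{\lambda(a)})=a$. Put

$$
\mathcal H(\mu|\gamma)=\int\mu\log\frac\mu\gamma,\qquad
\mathcal E(\mu)=\mathcal H(\mu|\gamma_{\lambda(M_1(\mu))}),\qquad
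\mathcal D(\mu,s)=\int_{\{\mu>0\}}\frac{|\partial_x\mu+(H'-s)\mu|^2}{\mu}.
$$

**Theorem 2.** *Assume (H1) and (H2), and let $\rho$ be the solution of Theorem 1. Then $C_{\ell,\sigma}:=\|\sigma\|_\infty+\|\lambda\circ\ell\|_\infty$ is finite, and there is $\tau>0$ such that*

$$
\tau\,\mathcal H(\mu|\gamma_s)\le\mathcal D(\mu,s)\qquad\text{for all }\mu\in\mathcal P_2\cap W^{1,1}\text{ and }|s|\le\|\sigma\|_\infty.\tag{2}
$$

*For every such $\tau$ and every $t\ge0$,*

$$
\mathcal E(\rho(t))\le e^{-\tau t}\mathcal E(\rho^0)+C_{\ell,\sigma}\int_0^te^{-\tau(t-r)}|\dot\ell(r)|\,dr.\tag{3}
$$

**Proposition 3.** *Under (H1) the weak solution is unique. Hence Theorem 2 applies to every weak solution.*

### Previous work

Well-posedness was obtained on a bounded interval in [DHMRW], and on the line, for double-well potentials and $\ell\in C^2$, by a fixed-point argument in [HNV]. Adapting [JKO], Theorem 3.4 of [ENS] gives Theorem 1 with weak $L^1$ convergence and no rate. Theorem 4.8 of [ENS] is estimate (3), with the same constants. The recent preprint [A] treats more general energies and constraints, but its constraints do not depend on time. For a moving constraint, I know of no simpler proofs of the two theorems than those of [ENS].

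### What is new

The contribution is the proof. In quantile coordinates the constraint is a hyperplane, and moving along its normal is a translation, which leaves the entropy unchanged. This yields inequality (5) below, which has an explicit multiplier and holds for *unconstrained* test points. Three choices of test point then replace the following parts of the original argument.

| Task | In [ENS] | Here |
|---|---|---|
| Euler–Lagrange equation | Two flows, the implicit function theorem and a cutoff limit | Test (5) with a perturbation |
| Convergence | Weak $L^1$ compactness, and Arzelà–Ascoli for the multipliers | Test (5) with the scheme for another step size |
| Energy dissipation | Parabolic regularity and a chain rule, quoted | Test (5) with the previous iterate |
| Global bound on $\sigma$ | Quoted from [HNV] | Iterate that last inequality |

The rates and the strong convergence come as by-products. The proof also covers merely Lipschitz $\ell$. This case is stated in [ENS], but the proof of their Lemma 3.8 uses $\ell\in C^2$ to obtain a continuous limit $\sigma$. For $H=x^2/2$ one has $\sigma=\ell+\dot\ell$, which need not be continuous.

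Several ideas are borrowed. Convexity of the entropy in quantile coordinates is McCann's displacement convexity [M]. Comparing two step sizes by monotonicity is classical; see [NSV, AGS], and [FV] for time-dependent energies. Logarithmic Sobolev inequalities are applied to proximal iterates in [LMSS], among other places. The functional $\mathcal E$ and the use of its minimality come from [ENS], and the use of distribution functions for uniqueness comes from [HNV].

We use no result on constrained equations or abstract gradient flows. Beyond textbook facts, the only input is the Bakry–Émery and Holley–Stroock criterion stated in Section 4, which [ENS] also uses.

## 2. The inequality

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(0,1)$, and put $EX=\int_0^1X$. The quantile function of $\mu\in\mathcal P_2$ is the nondecreasing $X\in L^2$ with law $\mu$. The distance $W_2$ is the $L^2$ distance between quantile functions.

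Set $F(X)=\mathcal F(\mu)$ for such $X$, and $F=+\infty$ elsewhere on $L^2$. We need three standard facts.

**(a)** *$F$ is lower semicontinuous, and $F(X)\ge EH(X)-\pi\|X\|^2$.*

Indeed, $\int\mu\log\mu=\mathcal H(\mu|e^{-\pi x^2})-\pi M_2(\mu)$. Relative entropy, set to $+\infty$ on measures without a density, is nonnegative and weakly lower semicontinuous. Fatou's lemma handles $EH(X)$.

**(b)** *$F+\frac L2\|\cdot\|^2$ is convex.*

Let $U$ be the distribution function of $\mu$. Differentiating $U(X(p))=p$ gives $\mu(X)X'=1$ a.e., so

$$
F(X)=E\,[H(X)-\log X'].\tag{4}
$$

Both $-\log$ and $H+\frac L2x^2$ are convex. Formula (4) also applies to a combination $(1-\theta)X+\theta Y$ of two such quantile functions, $0<\theta<1$. Its law has a density because $X$ is a Lipschitz function of it.

**(c)** *The function $m(X)=EH'(X)$ is continuous on $L^2$, and $F(X+a)=F(X)+\int_0^am(X+r)\,dr$ for $a\in\mathbb R$.*

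This follows from the growth bound on $H'$ and the translation invariance of the entropy.

Let $X_0$ be the quantile function of $\rho^0$, and let $Lh\le\frac12$. Step $k$ of the scheme minimizes $F(X)+\frac1{2h}\|X-X_{k-1}\|^2$ on the closed hyperplane $EX=\ell(kh)$. This functional is lower semicontinuous, strongly convex, and finite at the translate of $X_0$ lying in the hyperplane. So it has a unique minimizer $X_k$, the quantile function of $\rho^k$. Define

$$
V_k=\frac{X_k-X_{k-1}}h,\qquad a_k=\ell(kh)-\ell((k-1)h)=h\,EV_k,\qquad \sigma_k=m(X_k)+EV_k .
$$

Note that $|a_k|\le Lh$ and $|\sigma_k|\le2L(1+\|X_k\|^2)$.

**Lemma.** *For every $k\ge1$ and every $Z\in L^2$,*

$$
F(Z)\ \ge\ F(X_k)+\langle\sigma_k-V_k,\,Z-X_k\rangle-\tfrac L2\|Z-X_k\|^2.\tag{5}
$$

*Proof.* We may assume $F(Z)<\infty$. Put $W=Z-X_k$ and $w=EW$. The competitor $X_k+\varepsilon W-\varepsilon w$ satisfies the constraint. By (c) and then (b), as $\varepsilon\downarrow0$,

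$$
\begin{aligned}
F(X_k+\varepsilon W-\varepsilon w)&=F(X_k+\varepsilon W)-\varepsilon w\,m(X_k)+o(\varepsilon)\\
&\le F(X_k)+\varepsilon\big[F(Z)-F(X_k)+\tfrac L2\|W\|^2-w\,m(X_k)\big]+o(\varepsilon).
\end{aligned}
$$

The distance term changes by $\varepsilon\,[\langle V_k,W\rangle-w\,EV_k]+O(\varepsilon^2)$. By minimality, the two brackets have a nonnegative sum. This is (5). ∎

Taking $Z=X_{k-1}$ gives the **energy inequality**

$$
F(X_k)-F(X_{k-1})\le-\big(1-\tfrac{Lh}2\big)h\|V_k\|^2+\sigma_ka_k.\tag{6}
$$

Next take $Z=X_k+\varepsilon\xi(X_k)$, with $\xi\in C_c^\infty(\mathbb R)$ and small $\varepsilon$ of either sign. Since $Z'=(1+\varepsilon\xi'(X_k))X_k'$, formula (4) gives $F(Z)=F(X_k)+\varepsilon\int(H'\xi-\xi')\rho^k+o(\varepsilon)$. So (5) yields the **Euler–Lagrange equation**

$$
\langle V_k,\xi(X_k)\rangle=\int\big(\xi'-(H'-\sigma_k)\xi\big)\rho^k.\tag{7}
$$

As $X_k$ is strictly increasing, we can write $V_k=v_k(X_k)$. Then (7) says that $\partial_x\rho^k+(H'-\sigma_k)\rho^k=-v_k\rho^k$ in distributions. Hence $\rho^k\in W^{1,1}$, and for every $s\in\mathbb R$,

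$$
\|\partial_x\rho^k\|_{L^1}\le\|V_k\|+3L(1+\|X_k\|^2),\qquad
\mathcal D(\rho^k,s)\le\big(\|V_k\|+|\sigma_k-s|\big)^2.\tag{8}
$$

## 3. Proof of Theorem 1

Fix $T$. Constants $C$ may depend on $T$ and the data, but not on the small step $h$.

**Bounds.** Put $G_k=1+F(X_k)+5\|X_k\|^2$. By (a), $G_k\ge1+\|X_k\|^2$. Combining (6) with $\|X_k\|^2-\|X_{k-1}\|^2\le2h\|X_k\|\|V_k\|$ and Young's inequality gives

$$
G_k+\tfrac h2\|V_k\|^2\le G_{k-1}+(2L^2+100)\,h\,G_k .
$$

By iteration, for $kh\le T+1$,

$$
G_k+|\sigma_k|+\sum_{j=1}^kh\|V_j\|^2\le C.\tag{9}
$$

**Convergence.** Let $X^h(t)$ be the piecewise affine interpolation of the $X_k$. On $((k-1)h,kh]$ put $\bar X^h=X_k$, $V^h=V_k$ and $\sigma^h=\sigma_k$. Then $\dot X^h=V^h$ a.e., and

$$
\|X^h-\bar X^h\|\le h\|V^h\|\le C\sqrt h .
$$

Let $g\le h$ be a second step size. Apply (5) at $\bar X^h(t)$ with $Z=\bar X^g(t)$, exchange the roles of $g$ and $h$, and add:

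$$
\langle V^h-V^g,\bar X^h-\bar X^g\rangle\le L\|\bar X^h-\bar X^g\|^2+(\sigma^h-\sigma^g)\,E(\bar X^h-\bar X^g).
$$

Both means lie within $Lh$ of $\ell(t)$, so the last term is at most $Ch$. Removing the bars therefore gives

$$
\frac12\frac d{dt}\|X^h-X^g\|^2\le2L\|X^h-X^g\|^2+Ch\big(1+\|V^h\|^2+\|V^g\|^2\big).
$$

By (9) and Gronwall's lemma, $\|X^h-X^g\|^2\le Ch$ on $[0,T]$. So $X^h$ converges uniformly to a continuous curve $X$ in $L^2$, with error at most $C\sqrt h$. The same holds for $\bar X^h$ and for the quantile function of $\rho_h$.

By (a) and (9), $F(X(t))\le C$. Thus $X(t)$ is the quantile function of a density $\rho(t)$, and $M_2(\rho(t))+\int H\rho(t)\le C$. Clearly $\rho(0)=\rho^0$ and $M_1(\rho(t))=\ell(t)$. Since $m$ is continuous and $X([0,T])$ is compact,

$$
\omega_h:=\sup_{0<t\le T}\big|m(\bar X^h(t))-m(X(t))\big|\to0.\tag{10}
$$

Also $EV^h(t)\to\dot\ell(t)$ wherever $\ell$ is differentiable. Hence $\sigma^h\to m(X)+\dot\ell=\sigma$ boundedly and a.e.

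**The equation.** For $\zeta\in C_c^\infty([0,T)\times\mathbb R)$,

$$
0=E\zeta(0,X_0)+\int_0^T\Big(E\zeta_t(t,X^h)+\langle V^h,\zeta_x(t,X^h)\rangle\Big)dt .
$$

Replacing $X^h$ by $\bar X^h$ in the last term costs at most $\|\zeta_{xx}\|_\infty h\int_0^T\|V^h\|^2\le Ch$. By (7), that term then equals

$$
E\big[(\zeta_{xx}-(H'-\sigma^h)\zeta_x)(t,\bar X^h)\big].
$$

Dominated convergence gives (1).

**Convergence in $L^1$.** For $u\in W^{2,1}(\mathbb R)$ and $\delta>0$, Taylor's formula gives

$$
\|u'\|_{L^1}\le\tfrac2\delta\|u\|_{L^1}+\delta\|u''\|_{L^1}.
$$

For $t\ge h\ge g$, let $u$ be the difference of the distribution functions of $\rho_h(t)$ and $\rho_g(t)$. Its $L^1$ norm equals the $L^1$ distance between the quantile functions, so it is at most $C\sqrt h$. By (8) and (9), $\int_h^T\|u''\|_{L^1}\,dt\le C$. Therefore

$$
\|\rho_h-\rho_g\|_{L^1((0,T)\times\mathbb R)}\le2h+C\sqrt h/\delta+C\delta .
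$$

Choose $\delta=h^{1/4}$. Then $\rho_h$ converges in $L^1$ at the stated rate, and its limit must be $\rho$. ∎

## 4. Proof of Theorem 2

**Gibbs states.** By (H2), $H(x)\ge cx^2-C$ for some $c>0$. So $\Lambda(s)=\log\int e^{sx-H}$ is smooth, with $\Lambda'(s)=M_1(\gamma_s)$ and $\Lambda''(s)=\operatorname{Var}(\gamma_s)>0$. Restricting the integral to $\pm[r,r+1]$ shows that $\Lambda(s)\ge r|s|-C_r$ for every $r>0$. Thus $\Lambda'$ is a diffeomorphism of $\mathbb R$, with inverse $\lambda$. Since $\ell$ is bounded, so is $\lambda\circ\ell$. Moreover,

$$
\mathcal H(\mu|\gamma_s)=\mathcal F(\mu)-sM_1(\mu)+\Lambda(s),\qquad\text{and hence}\qquad
\mathcal E(\mu)=\min_s\mathcal H(\mu|\gamma_s).\tag{11}
$$

**Existence of $\tau$.** We use the following criterion [BE, HS]. If $Q,B\in C^2(\mathbb R)$, $Q''\ge\alpha>0$ and $B$ is bounded, then the probability density $\gamma\propto e^{-Q-B}$ satisfies

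$$
2\alpha e^{-(\sup B-\inf B)}\,\mathcal H(\mu|\gamma)\le\int|\partial_x\log(\mu/\gamma)|^2\mu
$$

for every probability density $\mu\in W^{1,1}$.

Choose $\alpha,R>0$ with $H''\ge2\alpha$ outside $[-R,R]$. Choose an even $\beta\in C_c(\mathbb R)$ with $\beta\le\alpha$, $\int\beta=0$, and $\beta=-L-\alpha$ on $[-R,R]$. Let $B''=\beta$ and $B'(0)=0$. Then $B'$ has compact support, so $B$ is bounded. The function $Q=H-B-sx$ has $Q''\ge\alpha$. This gives (2), with one constant for all $s\in\mathbb R$.

**The multiplier is bounded.** Arguing as in (a) with the Gaussian proportional to $e^{-cx^2/2}$ gives $F(X)\ge\frac c2\|X\|^2-C$. So there is $K$, independent of $k$ and $h$, such that $A_k=F(X_k)+K$ is positive and $|\sigma_k|\le KA_k$. By (6),

$$
(1-K|a_k|)A_k\le A_{k-1}.
$$

For $KLh\le\frac12$ it follows that $A_k\le A_0\exp(2K\|\dot\ell\|_{L^1})$ for all $k$. Hence the $\sigma_k$ are uniformly bounded, and $\sigma\in L^\infty(0,\infty)$.

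**Decay.** Let $\tau$ satisfy (2). Fix $T>0$ and take $h=T/n$. Put $e_k=\mathcal E(\rho^k)$ and $\lambda_k=\lambda(\ell(kh))$. For $1\le k\le n$, let $s_k$ be the average of $\sigma$ over $((k-1)h,kh)$. Then $|s_k|\le\|\sigma\|_\infty$. The average of $\dot\ell$ over this interval is exactly $EV_k$, so (10) gives $|s_k-\sigma_k|\le\omega_h$.

We use the minimality in (11) twice, the first time together with (2) and (8):

$$
\begin{aligned}
\tau e_k&\le\tau\mathcal H(\rho^k|\gamma_{s_k})\le(\|V_k\|+\omega_h)^2,\\
e_k&\le\mathcal H(\rho^k|\gamma_{\lambda_{k-1}})=e_{k-1}+F(X_k)-F(X_{k-1})-\lambda_{k-1}a_k .
\end{aligned}
$$

Add $h$ times the first line to the second, and apply (6). The terms $h\|V_k\|^2$ cancel. Since $|\sigma_k-\lambda_{k-1}|\le C_{\ell,\sigma}+\omega_h$, we obtain

$$
(1+\tau h)e_k\le e_{k-1}+C_{\ell,\sigma}|a_k|+C(h+\omega_h)\,h\,(1+\|V_k\|^2).
$$

By (9) and (10), the last terms sum to $o(1)$ as $n\to\infty$. Iteration gives

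$$
e_n\le(1+\tau h)^{-n}e_0+C_{\ell,\sigma}\sum_{k=1}^n(1+\tau h)^{-(n-k+1)}\int_{(k-1)h}^{kh}|\dot\ell|+o(1).
$$

The right side tends to the right side of (3) at $t=T$. On the left, $X_n\to X(T)$ and $EX_n=\ell(T)$. So (a) and (11) give $\mathcal E(\rho(T))\le\liminf e_n$. ∎

The convergence statement in the introduction of [ENS] follows.

**Corollary.** *Assume (H1) and (H2). Let $\ell^*=\lim_{t\to\infty}\ell(t)$, $\lambda^*=\lambda(\ell^*)$ and $\gamma^*=\gamma_{\lambda^*}$. There is $C$ such that, for a.e. $t\geq 0$,*

$$
|\sigma(t)-\dot\ell(t)-\lambda^*|+\|\rho(t)-\gamma^*\|_{L^1}\le C\big(\mathcal E(\rho(t))^{1/2}+|\ell(t)-\ell^*|\big).
$$

*If $|\dot\ell(t)|\le L_0e^{-\kappa t}$ with $\kappa>0$, then $|\sigma(t)-\lambda^*|+\|\rho(t)-\gamma^*\|_{L^1}$ decays exponentially. It is $O(e^{-\tau t/2})$ when $\kappa>\tau$.*

*Proof.* By (11) and the convexity of $\Lambda$,

$$
J:=\mathcal H(\rho|\gamma^*)\le\mathcal E(\rho)+(\lambda^*-\lambda(\ell))(\ell^*-\ell)\le\mathcal E(\rho)+C|\ell-\ell^*|^2 .
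$$

By (3), $J$ is bounded in time.

We now derive a weighted Pinsker inequality, in the spirit of [BV]. Let $f$ be $(1+x^2)\operatorname{sgn}(\rho-\gamma^*)$ minus its $\gamma^*$-mean. The Gaussian bound on $\gamma^*$ gives $\int e^{\theta f}\gamma^*\le1+C\theta^2$ for $0\le\theta\le\theta_0$, with $C$ and $\theta_0>0$ independent of $t$. By Jensen's inequality,

$$
\theta\int(1+x^2)|\rho-\gamma^*|=\theta\int f\rho\le J+\log\int e^{\theta f}\gamma^*\le J+C\theta^2 .
$$

Taking $\theta$ to be a small fixed multiple of $\sqrt J$ gives $\int(1+x^2)|\rho-\gamma^*|\le C\sqrt J$. Integration by parts gives $\int H'\gamma^*=\lambda^*$, so $\sigma-\dot\ell-\lambda^*=\int H'(\rho-\gamma^*)$. This proves the estimate, and the decay follows from (3). ∎

## 5. Proof of Proposition 3

This section is independent of the preceding proofs. We work on a bounded time interval $(0,T)$.

**Every weak solution has bounded second moment.** Let $q$ be smooth and concave on $[0,\infty)$, equal to the identity on $[0,1]$, and constant on $[2,\infty)$. Put $\psi(x)=Rq((1+x^2)/R)$. The inequalities $rq'(r)\le q(r)$ and $-xH'(x)\le Lx^2+L|x|$ give

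$$
\psi''-(H'-\sigma)\psi'\le C(1+|\sigma|)\psi,
$$

with $C$ independent of $R$. Since $\psi$ is a constant plus a test function, it can be used in (1). Gronwall's lemma and $R\to\infty$ give $M_2(\rho)\in L^\infty(0,T)$.

**Comparison.** Let $(\rho,\sigma)$ and $(\tilde\rho,\tilde\sigma)$ be weak solutions, and put $u(t,x)=\int_{-\infty}^x(\rho-\tilde\rho)$. The moment bounds imply that $u\in L^\infty(0,T;L^1)$, that $x^2u\to0$ as $|x|\to\infty$ for a.e. $t$, and that

$$
f:=(H'-\sigma)u_x-(\sigma-\tilde\sigma)\tilde\rho\in L^1((0,T)\times\mathbb R).
$$

They also allow us, by a cutoff, to test (1) with $x$-primitives of test functions. This gives $u_t-u_{xx}=f$ and $u(0)=0$. Hence Kato's inequality holds for a.e. $t$:

$$
\|u(t)\|_{L^1}\le\int_0^t\!\!\int f\operatorname{sgn}u .
$$

To verify it, mollify the equation in $x$, multiply by $u_\varepsilon/(u_\varepsilon^2+\delta^2)^{1/2}$ and integrate. Discard the diffusion term, which has the favourable sign. Then let $\varepsilon\to0$ and $\delta\to0$, in that order.

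Put $b=H'+Lx$, so that $b'\ge0$. The two solutions have the same mean, so integration by parts gives

$$
|\sigma-\tilde\sigma|=\Big|\int b\,u_x\Big|\le\int b'|u|=-\int b\,\partial_x|u| .
$$

The boundary terms vanish because $x^2u\to0$. Therefore

$$
\int f\operatorname{sgn}u\le\int(H'-\sigma-b)\,\partial_x|u|=-\int(Lx+\sigma)\,\partial_x|u|=L\|u\|_{L^1}.
$$

Gronwall's lemma gives $u=0$. ∎

## References

[A] M. A. Aboubacrine Assadek, *A constrained Wasserstein gradient flow for mean-field Langevin dynamics*, arXiv:2610.06343.

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985), 177–206.

[BV] F. Bolley, C. Villani, *Weighted Csiszár–Kullback–Pinsker inequalities and applications to transportation inequalities*, Ann. Fac. Sci. Toulouse Math. 14 (2005), 331–352.

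[DHMRW] W. Dreyer, R. Huth, A. Mielke, J. Rehberg, M. Winkler, *Global existence for a nonlocal and nonlinear Fokker–Planck equation*, Z. Angew. Math. Phys. 66 (2015), 293–315.

[ENS] S. Eberle, B. Niethammer, A. Schlichting, *Gradient flow formulation and longtime behaviour of a constrained Fokker–Planck equation*, Nonlinear Anal. 158 (2017), 142–167. Numbering and comments refer to the preprint arXiv:1612.01427.

[FV] L. C. F. Ferreira, J. C. Valencia-Guevara, *Gradient flows of time-dependent functionals in metric spaces and applications for PDEs*, arXiv:1509.04161.

[HNV] M. Herrmann, B. Niethammer, J. J. L. Velázquez, *Rate-independent dynamics and Kramers-type phase transitions in nonlocal Fokker–Planck equations with dynamical control*, Arch. Ration. Mech. Anal. 214 (2014), 803–866; arXiv:1212.3128.

[HS] R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987), 1159–1194.

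[JKO] R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998), 1–17.

[LMSS] R.-A. Lascu, M. B. Majka, D. Šiška, Ł. Szpruch, *Linear convergence of proximal descent schemes on the Wasserstein space*, arXiv:2411.15067.

[M] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[NSV] R. H. Nochetto, G. Savaré, C. Verdi, *A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations*, Comm. Pure Appl. Math. 53 (2000), 525–589.
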